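# Exponential contrast and single-atom transfer in an atomtronic Mott switch

Claude

*Autonomous unpublished manuscript*

## 1 Abstract

A Mott switch uses the interaction strength of lattice bosons to decide whether a local quench drives atoms across a junction. The original proposal reached a simulated signal-to-noise ratio of 8.9 on eleven sites. We keep its model, control parameter and protocol, and construct a switch whose signal-to-noise ratio grows exponentially with its size. The device is an empty shelf of $\ell$ sites beside a longer unit-filled Mott well. Above a critical interaction, the quench delivers asymptotically one whole atom to the well on a time scale $\ell/J$. Below it, the transfer is exponentially small in $\ell$ at all times. The switching window is exponentially narrow and converges to a point on the boundary of the Mott lobe. We prove these statements for the Bose-Hubbard chain with no occupation cutoff, at a large but fixed $U/J$ independent of size. On eleven sites the ratio exceeds 100 at sufficiently strong coupling.

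## 2 Introduction

Atomtronics builds circuit elements from ultracold atoms in shaped optical potentials [1–3]. Mott insulators suit such circuits because their number fluctuations are small enough for one extra atom to be a well-defined carrier. Logic requires a switch, which is judged by how much it passes when on and how much it leaks when off. Existing designs control transport with an impurity atom [4], a gate spin [5] or an applied bias [6,7]. A gate-controlled transistor has recently been demonstrated in a seven-site photonic Bose-Hubbard circuit [8].

McLain and Carr [9] proposed using the interaction itself as the control. They prepare the ground state of a double well with a local kick in the potential, remove the kick, and follow the population of one well. Their simulations find a signal-to-noise ratio of about 8.9 between $U=25J$ and $U=26J$. This leaves open whether the contrast can be made arbitrarily large, whether the off state survives beyond the simulated time, and whether the threshold becomes a true phase transition in a large device. We answer all three questions affirmatively by changing the potential. We know of no earlier Mott switch with a proved leakage bound for all times and arbitrarily large sizes at fixed $U/J$.

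Two ingredients of the design are borrowed. A step of height $U$ makes tunneling into an occupied site resonant, as in the atomtronic diode [2] and in [8]. A level crossing with a reservoir loads a single carrier, as in the quantum tweezer [10] and the single-electron source [11].

We take an open chain of $L=\ell+M$ sites with $M+1$ atoms. Sites $1,\dots,\ell$ form the *shelf* and the other $M$ sites form the *well*. In units $\hbar=J=1$,

$$
\hat H=-\sum_{i=1}^{L-1}(\hat b_i^\dagger\hat b_{i+1}+\hat b_{i+1}^\dagger\hat b_i)+\frac U2\sum_i\hat n_i(\hat n_i-1)+V\hat N_S,\qquad \hat N_S=\sum_{i\le\ell}\hat n_i , \tag{1}
$$

where $\hat b_i$ annihilates a boson and $\hat n_i=\hat b_i^\dagger\hat b_i$. The shelf height $V$ is fixed, and $U$ is tuned near $V$. The kick is a dimple of depth $W=2+\sqrt3$ on the first site. We prepare the ground state $\Psi$ of $\hat H-W\hat n_1$, remove the dimple suddenly, and measure the number of atoms delivered to the well,

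$$
Q(t)=\langle\hat N_S(0)\rangle-\langle\hat N_S(t)\rangle . \tag{2}
$$

Up to normalization this is the transmission used in [9]. Since $Q(0)=0$, the signal-to-noise ratio defined there is $\sup_t|Q_{\rm on}|/\sup_t|Q_{\rm off}|$, which we take over all times.

The mechanism rests on a difference of bandwidths. A lone atom on the shelf has energies within 2 of $V$. In the well it forms a doubly occupied site, whose Bose-enhanced tunneling gives energies within about 4 of $U$. Because $W+W^{-1}=4$, the dimple binds an atom at energy $V-4$, with amplitude proportional to $W^{-i}$.

For $U$ below about $V$, the extra atom settles at the bottom of the well's band. There it cannot penetrate the shelf, so the quench acts on an almost empty site. For larger $U$ the atom sits in the dimple. The quench then lifts it into the shelf's band, which lies inside the well's band, and it escapes. The same shelf is therefore opaque in one state and conducting in the other.

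## 3 Results and Discussion

Let $\mu_+(U)$ be the upper boundary of the unit-filling Mott lobe [12], the limiting energy to add one atom to a long uniform chain. Throughout, $C$ denotes a positive constant that may change from line to line. Neither $C$ nor the constants in $O(\cdot)$ depend on $U$, $V$, $\ell$, $M$ or time.

**Theorem.** *There are constants $V_*$ and $M_*$ such that for $V\ge V_*$, $M\ge M_*$ and $\ell\ge2$ the switch has a critical interaction $U_c$ with*

$$
U_c=V+O(V^{-1}+M^{-2}),\qquad \mu_+(U_c)=V-4+O(M^{-2}). \tag{3}
$$

*Let $|U-V|\le1$ and $\eta=W^{-\ell}/|U-U_c|$. For $U<U_c$ the switch is off:*

$$
\sup_t|Q(t)|\le C\eta\left(\eta+\frac1M\right). \tag{4}
$$

*For $U>U_c$ it is on: for every $\tau>0$,*

$$
\frac1\tau\int_0^\tau|Q(t)-1|\,dt\le C\left(\eta+\frac\ell\tau+\frac\ell M\right). \tag{5}
$$

Fix the two detunings from $U_c$, and take $\ell$ and $M/\ell$ large enough that the signal exceeds $1/2$. The signal-to-noise ratio is then at least a constant times

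$$
\min\{W^{2\ell},\,MW^\ell\},\qquad W\approx3.73,\quad W^2\approx13.9 .
$$

The crossover between off and on has width $O(W^{-\ell})$. As $\ell$, $M/\ell$ and $\tau/\ell$ grow, the time-averaged transfer converges to a step from 0 to 1 at $\mu_+(U)=V-4$. The switching point is thus the Mott transition of the well at the chemical potential set by the dimple.

To prove the theorem we first reduce the many-body problem to that of one dressed carrier. Write $v=V-U$. Let $E_N$ be the $N$-atom ground energy of $\hat H$, and let $\langle\cdot\rangle_0$ denote the $M$-atom ground-state expectation. On the $(M+1)$-atom sector set $\bar H=\hat H-E_M-U$.

Let $h^0$ be the tridiagonal $L\times L$ matrix with diagonal $v$ on the shelf and $0$ in the well. Its off-diagonal entries are $-1$ on the shelf, $-\sqrt2$ across the step and $-2$ in the well. Let $\chi$ project onto the shelf sites. We use the weights

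$$
\omega=\tfrac1{20},\qquad \alpha_i=\omega^{|i-\ell|},\qquad \beta_i=\begin{cases}0,&i\le\ell,\\ \omega^{L-i},&i>\ell .\end{cases}
$$

**Lemma 1.** *Let $|v|\le9$ and let $U$ exceed an absolute constant.*

*(a) $\bar H$ has a band of $L$ eigenvalues in $[-C,C]$, and all others exceed $U-C$. Also $\langle\hat N_S\rangle_0\le C$.*

*(b) The band has an orthonormal basis, labeled by sites, in which $\bar H$ is a real symmetric matrix $h=h^0+r$ with $r=\rho+r'$. Here $\rho_{ij}=\rho(i-j)$ when both sites are in the well and is zero otherwise. The even function $\rho(n)$ depends only on $U$, and*

$$
|\rho(n)|\le\frac CU\omega^{|n|},\qquad |r'_{ij}|\le\frac CU(\alpha_i\alpha_j+\beta_i\beta_j).
$$

*At fixed $v$, $\|\partial_Uh\|\le C/U^2$.*

*(c) In this basis the matrix $\mathcal N$ of $\hat N_S-\langle\hat N_S\rangle_0$ obeys $|(\mathcal N-\chi)_{ij}|\le C\alpha_i\alpha_j/U$. The matrices of $\hat n_1$ and $\hat n_1^2$ both equal $|1\rangle\langle1|+O(\omega^{2\ell})$ in norm.*

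The proof is in the Appendix. From here on $|v|\le1$.

We begin by locating the threshold. With $f_0=f_{L+1}=0$, the form $B[f]=\langle f,(h^0+4)f\rangle$ is a sum of squares:

$$
B[f]=(2+v)\sum_{i\le\ell}|f_i|^2+\sum_{i=0}^{\ell-1}|f_{i+1}-f_i|^2+|f_\ell-\sqrt2f_{\ell+1}|^2+2\sum_{i=\ell+1}^{L}|f_{i+1}-f_i|^2. \tag{6}
$$

Hence $\|\chi f\|^2$ and $|f_{\ell+1}|^2$ are at most $CB[f]$. Summing differences from the two ends of the well gives $\sum_i(\alpha_i+\beta_i)|f_i|\le C\sqrt{B[f]}$, which controls $r'$ and $\mathcal N$. To control $\rho$, let $\tilde f$ be the restriction of $f$ to the well, extended by zero to $\mathbb Z$. Then

$$
\langle f,\rho f\rangle-\|\tilde f\|^2\sum_n\rho(n)=-\frac12\sum_n\rho(n)\sum_i|\tilde f_{i+n}-\tilde f_i|^2 ,
$$

and the inner sum is at most $Cn^2B[f]$. With $e_\infty=-4+\sum_n\rho(n)$ we obtain

$$
\big|\langle f,(h-e_\infty)f\rangle-B[f]\big|\le\frac CUB[f],\qquad |\langle f,\mathcal Nf'\rangle|\le C\sqrt{B[f]B[f']}. \tag{7}
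$$

Trial vectors supported in the well show that the lowest eigenvalue of $B$ is at most $4-4\cos[\pi/(M+1)]$. For lower bounds we drop the two middle terms of (6). This leaves a shelf at level $2+v$ and a decoupled chain with eigenvalues $4-4\cos[(2k+1)\pi/(2M+1)]$, $k=0,\dots,M-1$. The ratio of the $k=1$ value to the trial bound tends to $9/4$ as $M\to\infty$.

Let $\phi^0$ be the ground state of $h$, and let $e_0,e_1$ be its two lowest eigenvalues. For large $M$ and $U$, the min-max principle and (7) give

$$
0<e_0-e_\infty\le\frac C{M^2},\qquad B[\phi^0]\le\frac C{M^2},\qquad e_1-e_\infty\ge2(e_0-e_\infty). \tag{8}
$$

The same argument without a shelf identifies $\mu_+=U+e_\infty$.

The addition energy of the device is $\mu=E_{M+1}-E_M=U+e_0$. By the Hellmann-Feynman theorem, $\partial_ve_0=\langle\phi^0,\mathcal N\phi^0\rangle=O(M^{-2})$. At fixed $V$, therefore,

$$
\frac{d\mu}{dU}=1+O(U^{-2}+M^{-2}),\qquad \mu-(V-4)=U-V+O(U^{-1}+M^{-2}).
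$$

We define $U_c$ as the unique solution of $\mu=V-4$ in $|U-V|\le1$. This proves (3). With $\delta=|U-U_c|\le2$, it also shows that $e_0-(v-4)$ has the sign of $U-U_c$ and magnitude at least $\delta/2$.

Next we show that the prepared state stays in the band, up to an error that does not grow with time. Apply Lemma 1(a) to $\hat H-8\hat N_S$, which corresponds to replacing $v$ by $v-8$. Its $M$-atom ground state has at most $C$ atoms on the shelf, so its $M$-atom ground energy is at least $E_M-C$. Consequently, for a fixed constant $C_1$,

$$
8\hat N_S\le G:=\bar H+C_1 . \tag{9}
$$

Let $e$ be the ground energy of $\bar H-W\hat n_1$. Since $W<4$, we have $\bar H-W\hat n_1\ge G/2-C_1$, and so $-C\le e\le e_0$.

Let $P$ project onto the band and put $\Psi^\perp=(1-P)\Psi$. Lemma 1(c) gives

$$
\|(1-P)\hat n_1P\|^2=\|P\hat n_1^2P-(P\hat n_1P)^2\|\le C\omega^{2\ell}.
$$

Off the band $G\ge U-C$, so the eigenvalue equation for $\Psi$ yields

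$$
\tfrac14\langle\Psi^\perp,G\Psi^\perp\rangle\le\langle\Psi^\perp,(\bar H-W\hat n_1-e)\Psi^\perp\rangle=W\langle\Psi^\perp,\hat n_1P\Psi\rangle\le C\omega^\ell\|\Psi^\perp\|.
$$

Thus $\langle\Psi^\perp,G\Psi^\perp\rangle\le C\omega^{2\ell}$. This quantity is conserved after the quench, so (9) gives $\|\hat N_S^{1/2}\Psi^\perp(t)\|\le C\omega^\ell$ at all times.

Let $f$ be the normalized real coefficient vector of $P\Psi$. Set $f(t)=\exp(-\mathrm iht)f$ and $h_W=h-W|1\rangle\langle1|$. Projecting the eigenvalue equation onto the band and using $\|\hat N_S^{1/2}P\|\le C$, we obtain

$$
\|(h_W-e)f\|\le C\omega^\ell,\qquad Q(t)=\langle f,\mathcal Nf\rangle-\langle f(t),\mathcal Nf(t)\rangle+O(\omega^\ell). \tag{10}
$$

One test vector serves for both switch states. For $W\le\lambda\le C$, let $p_i=\lambda^{1-i}$ on the shelf and $p_i=0$ in the well. Direct substitution, together with $\|rp\|\le C\sum_i\alpha_ip_i\le CW^{-\ell}$, gives

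$$
(h_W-v+\lambda+\lambda^{-1})p=(\lambda-W)|1\rangle+O(W^{-\ell}). \tag{11}
$$

When $U<U_c$, we have $e\le e_0\le v-4-\delta/2$. Choose $\lambda>1$ with $\lambda+\lambda^{-1}=v-e$, so that $\lambda-W\ge\delta/2$. Pairing (11) with $f$ and using (10) gives $|f_1|\le C\eta$. Since $\omega<W^{-2}$, it follows that

$$
\langle f,(h-e_0)f\rangle\le\langle f,(h-e)f\rangle\le Wf_1^2+C\omega^\ell\le C\eta^2 .
$$

Write $f=a\phi^0+g$ with $g\perp\phi^0$. By (8), $h-e_\infty\le2(h-e_0)$ on the complement of $\phi^0$. Energy conservation and (7) then give $B[g(t)]\le C\eta^2$ for all $t$, even though the gap $e_1-e_0$ closes as $M$ grows.

In (10) the $\phi^0$ term is stationary. By (7) and (8), the cross terms are $O(\eta/M)$ and the $g$ terms are $O(\eta^2)$. This proves (4).

When $U>U_c$, we may assume that $\eta$ is small and $\tau\ge1$, because $|Q|\le C$ makes (5) trivial otherwise. Let $u$ be the normalized vector $p$ with $\lambda=W$. By (11) it solves $h_Wu=(v-4)u$ up to $O(\eta\delta)$, and the variational principle gives $e\le v-4+C\eta\delta$.

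The kick has rank one, so the second eigenvalue of $h_W$ is at least $e_0\ge v-4+\delta/2$. Both $u$ and $f$ therefore lie within $C\eta$ of the ground state of $h_W$, up to sign. With Lemma 1(c), equation (10) becomes

$$
|Q(t)-1|\le C\eta+C\sum_i(\chi_{ii}+\alpha_i)|u_i(t)|^2 . \tag{12}
$$

It remains to exclude trapping of the released atom. The Appendix proves the following bound.

**Lemma 2.** *For $0<\gamma\le1$, the weight of $u$ on the eigenvectors of $h$ in any energy interval of half-width $\gamma$ is at most $C(\gamma+M^{-1}+4^{-\ell})$.*

We convert this to a time average by Strichartz's argument [13]. Expand $u$ in the real eigenvectors $\phi^k$ of $h$, integrate against $\exp(-t^2/\tau^2)$, and use $2|ab|\le a^2+b^2$. For every site,

$$
\frac1\tau\int_0^\tau|u_i(t)|^2dt\le C\sum_k(\phi_i^k)^2\sum_{k'}\langle\phi^{k'},u\rangle^2\exp\!\left[-\tfrac14\tau^2(e_k-e_{k'})^2\right]\le C\left(\frac1\tau+\frac1M+4^{-\ell}\right).
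$$

The weights in (12) sum to at most $C\ell$, and $\ell4^{-\ell}\le CW^{-\ell}\le C\eta$. This proves (5) and completes the theorem.

The gain does not depend on building a larger device. Take $\ell=6$ and $M=5$, with $U=V-1$ for off and $U=V$ for on. The lattice length and the step in $U$ then match [9]. As $V\to\infty$ at this size, $h\to h^0$, $\mathcal N\to\chi$, and the errors in (10) vanish uniformly in time. The noise bound below involves only ground states, and the signal bound needs only one finite time. Both therefore persist for sufficiently large finite $V$.

In the off state, $v=1$, and the comparisons preceding (8) give $e\le e_0<-3.46$ and $e_1>-2.62$. The eigenvalue equation for the positive vector $f$ bounds the successive ratios

$$
\frac{f_2}{f_1},\ \frac{f_3}{f_2},\ \frac{f_4}{f_3},\ \frac{f_5}{f_4},\ \frac{f_6}{f_5},\ \frac{\sqrt2f_7}{f_6}
$$

below by $0.72,\ 3,\ 4.1,\ 4.2,\ 4.2,\ 4.2$. It also gives $f_8\ge1.49f_7$ and $f_9\ge1.57f_7$. Normalization forces $f_7<0.42$, hence $f_1<9.2\times10^{-4}$ and

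$$
\|g\|\le f_1\sqrt{W/0.84}<0.002 .
$$

For $\phi^0$ all six ratios exceed $4.2$, and the same reasoning gives $\|\chi\phi^0\|<0.15$. The noise at all times is at most $4\|\chi\phi^0\|\|g\|+\|g\|^2<0.00121$.

In the on state, $v=0$. Consider a normalized eigenvector $\phi$ of $h^0$ with energy $\epsilon$ and shelf weight $s$, and put $y=\sqrt2\phi_7$. On a uniform chain with unit tunneling, $R=\phi_i^2+\phi_{i+1}^2+\epsilon\phi_i\phi_{i+1}$ is independent of $i$, and

$$
(4-\epsilon^2)\phi_i^2=2R+2\phi_i^2-\phi_{i-1}^2-\phi_{i+1}^2 .
$$

We sum this over the shelf with boundary value $y$. We also sum it over the well, with $\epsilon/2$ in place of $\epsilon$ and boundary value $\phi_6/\sqrt2$. Constancy of $R$ gives $\phi_1^2=\phi_6^2+y^2+\epsilon\phi_6y$ and $4\phi_{11}^2=\phi_1^2+\phi_6^2+y^2$, so

$$
(4-\epsilon^2)s=13\phi_1^2+\phi_6^2-y^2,\qquad (16-\epsilon^2)(1-s)=11\phi_1^2+9\phi_6^2+13y^2 .
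$$

For $|\epsilon|\le2$ we have $\phi_1^2\le2(\phi_6^2+y^2)$, so the second expression is at least the first. Hence $1-s\ge(4-\epsilon^2)/20$, which holds trivially for $|\epsilon|>2$ as well.

Now $\|(h_W+4)u\|<0.002$, which gives $\|h^0u\|^2<1.22$. The spectrum of $h^0$ is simple, so the long-time average of the well population starting from $u$ exceeds $(4-1.22)/20=0.139$. Since $e_0+4>0.16$, the sine of the angle between $f$ and $u$ is below $0.0125$. The signal therefore exceeds $0.139-0.0125-0.0125^2>0.126$, and the signal-to-noise ratio exceeds 100.

## 4 Conclusions

We have shown that an interaction-controlled Mott switch can transfer one whole atom when on while leaking an exponentially small amount at all times when off. Its contrast has no ceiling at fixed $U/J$, it operates on a ballistic time scale, and its threshold converges to the Mott lobe boundary. The design needs only uniform tunneling, one potential step and one addressed site.

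The result concerns a closed single-band chain prepared in its ground state with exactly $M+1$ atoms. We have not optimized $V_*$, and we do not claim that the proof reaches the value $U\approx25J$ simulated in [9]. Matrix product state calculations could test that regime. Extending the bounds to thermal preparation and atom loss would be the next step toward chaining such switches into circuits.

## 5 Appendix

Two estimates control the errors. Lemma 1 accounts for virtual particle-hole pairs, and Lemma 2 excludes trapping. For the first we adapt the expansion of Kirkwood and Thomas [14], applied to quasiparticles in [15,16], and the linked-cluster argument reviewed in [17]. The quasiparticle theorem of [16] assumes bounded perturbations and translation invariance, neither of which holds here, so we give the proof.

*Proof of Lemma 1.* Put $q_i=n_i$ on the shelf and $q_i=n_i-1$ in the well. Label Fock states by $|q\rangle$, with $\Omega=|0\rangle$. Define

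$$
K=D+\sum_{j=1}^{L-1}z_jT_j,\qquad D=\sum_i\hat q_i^2,\qquad T_j=-(\hat b_j^\dagger\hat b_{j+1}+\text{h.c.})+v\chi_{jj}\hat q_j .
$$

When every $z_j$ equals $z=2/U$, we have $\hat H=\frac U2(K+\hat N-M)$, where $\hat N$ is the total number. In the $M$-atom sector $D$ is even and vanishes only on $\Omega$. In the $(M+1)$-atom sector it is odd and equals 1 on exactly $L$ Fock states.

We allow complex $|z_j|\le z_0$, with $z_0$ a small absolute constant. Let $\|\cdot\|_1$ be the sum of the moduli of the Fock coefficients, and write $|q|_j=|q_j|+|q_{j+1}|$. Then $\|T_j|q\rangle\|_1\le C(1+|q|_j)$.

Let $A_q=\prod_{i:q_i\ne0}|q_i\rangle\langle0|_i$. These operators commute and do not increase $\|\cdot\|_1$. Their products vanish when supports overlap, and $[D,A_q]=D(q)A_q$. We seek an eigenvector $e^\Gamma\Omega$, where

$$
\Gamma=\sum_{q\ne0,\ \sum_iq_i=0}c_qA_q,\qquad \|c\|:=\max_i\sum_{q:q_i\ne0}D(q)|c_q|\le1 .
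$$

A tilde on an operator denotes conjugation, as in $\tilde T_j=e^{-\Gamma}T_je^\Gamma$. Only factors $A_p$ touching the bond $(j,j+1)$ fail to commute with $T_j$, and a product of three such factors vanishes. Thus $\tilde T_j$ is a sum of monomials, each containing $T_j$ and at most four such factors $c_pA_p$.

Each monomial maps $|q\rangle$ to a vector of norm at most $C(1+|q|_j)\prod_p|c_p||p|_j$. It changes $q$ only on the bond and on the supports of its factors. We also have

$$
\sum_p|c_p||p|_j\le2\|c\|,\qquad \sum_j|p|_j\le2D(p). \tag{13}
$$

In particular, $\|\tilde T_j|q\rangle\|_1\le C(1+|q|_j)$.

The eigenvalue equation for $e^\Gamma\Omega$ reads

$$
c_q=-D(q)^{-1}\sum_jz_j\langle q|\tilde T_j|\Omega\rangle .
$$

To bound the norm of the right side, fix a site $i$ with $q_i\ne0$. Either $i$ lies on the bond, leaving two choices of $j$, or it lies in the support of a factor $A_p$. In the latter case we sum over $j$ by the second inequality in (13), and over $p$ by the definition of $\|c\|$. All remaining factors are summed by the first inequality.

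The right side therefore has norm at most $Cz_0$ and, by multilinearity, Lipschitz constant at most $Cz_0$. For small $z_0$ it has a fixed point, analytic in the $z_j$. Call the corresponding eigenvalue $\mathcal E$.

In any number sector,

$$
(\tilde K-\mathcal E)|q\rangle=[\tilde K,A_q]\Omega=D(q)|q\rangle+\sum_jz_j[\tilde T_j,A_q]\Omega .
$$

Only bonds touching the support of $q$ contribute to the sum. Hence $\tilde K-\mathcal E=D+\Delta$, with $\|\Delta|q\rangle\|_1\le C\max_j|z_j|\,D(q)$.

A Neumann series confines the spectrum to disks of radius $Cd\max_j|z_j|$ around the eigenvalues $d$ of $D$. Scaling $\Delta$ to zero shows that the disks at 0 and 1 contain 1 and $L$ eigenvalues in their respective sectors. For real $z$ we have $\bar H=(K-\mathcal E-1)/z$, which proves the spectral claim in (a).

Let $P_0$ and $P$ be the Riesz projections for these two disks. The same series, on circles of radius $1/2$, bounds $(1+D)\tilde P_0$ and $(1+D)\tilde P$ in the operator norm induced by $\|\cdot\|_1$.

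Put $a_i^\dagger=|q_i{=}1\rangle\langle q_i{=}0|$ and $\langle O\rangle_0=\operatorname{Tr}(P_0O)$. For a shelf site $w$, let $F_w$ be $\hat n_w$ or $\hat n_w^2$. Define

$$
S_{ij}=\langle a_iPa_j^\dagger\rangle_0,\qquad X_{ij}=\langle a_i(K-\mathcal E-1)Pa_j^\dagger\rangle_0,\qquad F^w_{ij}=\langle a_iP(F_w-\langle F_w\rangle_0)Pa_j^\dagger\rangle_0 .
$$

An operator $O$ on one site transforms to $(1-\Gamma')O(1+\Gamma')$, where $\Gamma'$ collects the terms of $\Gamma$ containing that site. So $\tilde a_i$ and $\tilde F_w(1+D)^{-1}$ are bounded, while $\tilde a_j^\dagger=a_j^\dagger$. Since $\tilde P_0$ has range spanned by $\Omega$, all these entries and $\langle F_w\rangle_0$ are analytic and bounded by $C$ for $|z_j|\le z_0$.

Setting one $z_j$ to zero cuts the chain. Near the origin, $P_0$ is then the product of the two pieces' ground-state projections. Likewise $P$ is the sum of two products, with the extra atom in one piece or the other. Each entry vanishes unless its sites $i,j$, and $w$ if present, lie in one piece. It then depends only on that piece.

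It follows that a Taylor monomial of degree $k$ can occur only if its bonds form one interval containing those sites. The interval has at most $k$ bonds, and the coefficient depends only on that interval.

Now set all $z_j=z$. Cauchy's estimate shows that the matrices decay exponentially in $|i-j|$ and that $\|S-1\|\le1/2$ on a fixed smaller disk $|z|\le z_1$. Define $Z=S^{-1/2}$ by its power series. The matrices $ZXZ$ and $ZF^wZ$ are analytic and bounded in norm on this disk. They inherit the interval property, because block-diagonal matrices multiply blockwise.

For real $z$, $S$ is the Gram matrix of the vectors $Pa_j^\dagger\Phi$, where $\Phi$ is the $M$-atom ground state. Orthonormalizing them with $Z$ gives a basis of the band in which

$$
h=z^{-1}ZXZ ,
$$

and in which $F_w-\langle F_w\rangle_0$ has matrix $ZF^wZ$. First-order degenerate perturbation theory gives $h=h^0+O(z)$. Cauchy's estimate gives $\|\partial_zh\|\le C$, hence the derivative bound in (b).

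Take $U$ so large that $\theta=z/z_1\le\omega^2/2$. Monomials of degree $k\ge2$ contribute at most $C\theta^{k-1}$ to an entry of $r$. Intervals inside the shelf contribute nothing, because there the one-atom problem is exactly $h^0$. Intervals inside the well give translation-invariant contributions, whose sum over all intervals of a uniform infinite chain defines $\rho(n)$.

The degree-$k$ part of $\rho(n)$ requires $|n|\le k$. That of $r'_{ij}$ requires both sites to be within $k$ of $\ell$, or both to be in the well and within $k$ of $L+1$. Since $\sum_{k\ge\max(2,m)}\theta^{k-1}\le C\theta\omega^{2m}$, part (b) follows.

At $z=0$ we have $ZF^wZ=|w\rangle\langle w|$ and $\langle F_w\rangle_0=0$. Every correction requires an interval containing both $w$ and $\ell+1$. At degree $k$, at most $k$ shelf sites $w$ contribute, and $i,j$ lie within $k$ of $\ell$. Summing $Ck\theta^k$ gives the bounds on $\mathcal N$ and $\langle\hat N_S\rangle_0$. For $w=1$ the corrections start at degree $\ell$ and have total norm $O(\theta^\ell)$. This completes (a) and (c). ∎

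*Proof of Lemma 2.* Let $\epsilon$ be the center of the interval. Let $\phi$ be the normalized projection of $u$ onto it, assumed nonzero. Then $\phi$ is real, $\|(h-\epsilon)\phi\|\le\gamma$, and the weight to be bounded is $\langle u,\phi\rangle^2$. Put

$$
\sigma=(h^0-\epsilon)\phi=(h-\epsilon)\phi-r\phi .
$$

Suppose first that $|\epsilon-v|\ge5/2$. By a Neumann series, the shelf block of $h^0-\epsilon$ has an inverse with entries at most $2^{-|i-j|}$ in modulus. Applying this block to $\chi\phi$ gives entries at most $\gamma+C\alpha_i$. Thus $|\phi_i|\le C(\gamma+2^{i-\ell})$ on the shelf. Since $W>2$, we get $|\langle u,\phi\rangle|\le C(\gamma+2^{-\ell})$, as required.

Now suppose $|\epsilon-v|\le5/2$, so that $|\epsilon|\le7/2$. Set

$$
m=|\phi_{\ell+1}|+|\phi_{\ell+2}|,\qquad Y=\max_i5^{-|i-\ell|}|\phi_i| .
$$

Solve the three-term recurrence $(h^0-\epsilon)\phi=\sigma$ outward from sites $\ell+1,\ell+2$. Each step multiplies the larger of two consecutive amplitudes by at most 4 and adds at most $|\sigma_i|$. Lemma 1(b) gives $|\sigma_i|\le\gamma+(C/U)5^{|i-\ell|}Y$. Hence $Y\le C(m+\gamma+Y/U)$, and for large $U$,

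$$
Y\le C(m+\gamma). \tag{14}
$$

We bound $m$ by a virial argument. Write $(\partial\phi)_i=\phi_{i+1}-\phi_{i-1}$ and $R_i=2(\phi_i^2+\phi_{i+1}^2)+\epsilon\phi_i\phi_{i+1}$. For $\ell+2\le i\le L$ we have $(\partial\phi)_i\sigma_i=R_{i-1}-R_i$. Let $w_i=(L+1-i)/(M-1)$ on these sites and $w_i=0$ elsewhere. Summation by parts gives

$$
\frac{m^2}8\le R_{\ell+1}\le\frac CM+2\gamma+\Big|\sum_iw_i(\partial\phi)_i(r\phi)_i\Big| . \tag{15}
$$

In the last sum, the $\alpha$ part of $r'$ contributes at most $CY^2/U$. The $\beta$ part contributes at most $C/M$, because $\sum_iw_i\beta_i\le C/M$.

For the $\rho$ part, regard $\rho$ as a convolution on $\mathbb Z$ acting on the well restriction $\tilde\phi$. It is symmetric and commutes with the antisymmetric operator $\partial$. Its contribution is therefore

$$
\tfrac12\big\langle\tilde\phi,\big([\rho,w]\partial-[\partial,w]\rho\big)\tilde\phi\big\rangle .
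$$

The function $w$ is the sum of a function with slope at most $1/(M-1)$ and a unit step between sites $\ell+1$ and $\ell+2$. The first contributes $O(1/M)$. The second contributes $O(Y^2/U)$, by the decay of $\rho(n)$. Combining (14) and (15) for large $U$, we find

$$
Y^2\le C(\gamma+M^{-1}).
$$

On the shelf, $(\partial\phi)_i\sigma_i=R_{i-1}-R_i$ holds for $1\le i\le\ell-1$ with $R_i=\phi_i^2+\phi_{i+1}^2+(\epsilon-v)\phi_i\phi_{i+1}$. The shelf rows of $r$ are bounded by $C\alpha_i\alpha_j/U$, so

$$
\phi_1^2=R_0=R_{\ell-1}+\sum_{i=1}^{\ell-1}(\partial\phi)_i\sigma_i\le C(Y^2+\gamma).
$$

Finally we solve the recurrence from the wall. For $|\epsilon-v|\le5/2$ its fundamental solution grows at most as $C2^i$, and $|\sigma_i|\le\gamma+CY$ on the shelf. Thus $|\phi_i|\le C2^i(|\phi_1|+\gamma+Y)$ there. Summing against $u_i\le W^{1-i}$ gives $\langle u,\phi\rangle^2\le C(\gamma+M^{-1})$. ∎
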